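\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Global uniqueness of large critical capacitors]{Global uniqueness of large critical capacitors in asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
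\maketitle

\begin{abstract}\noindent
We prove a Serrin-type classification theorem for the exterior over-determined problem of potential theory in an asymptotically flat manifold. Suppose that the metric decays at the Schwarzschild rate, that the scalar curvature decays as it does for vacuum initial data, and that the mass is not zero. Then for every small $\Lambda>0$ there is exactly one compact set whose equilibrium potential has gradient of length $\Lambda$ along its boundary. Nothing is assumed about its stability, its topology, its number of components or its position. The corresponding statement for constant mean curvature surfaces is false in the same class of manifolds, even for stable spheres.
\end{abstract}

\section{Introduction}

An asymptotically flat manifold models the space around an isolated gravitating system, and one would like to describe its end by hypersurfaces which do not depend on coordinates. Huisken and Yau \cite{HY} and Ye \cite{Ye} did this with spheres of constant mean curvature. To call such a family canonical one should know that there are no other large solutions, and this has proved much harder than existence.

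Qing and Tian \cite{QT} obtained uniqueness among stable spheres which enclose a large compact set. Brendle \cite{B} needs neither condition, but works in the exact Schwarzschild metric. Chodosh and Eichmair \cite{CE} classified the large stable surfaces, wherever they lie, in asymptotically Schwarzschild $3$-manifolds of zero scalar curvature. Without a curvature condition uniqueness fails: Brendle and Eichmair \cite{BE} found asymptotically Schwarzschild metrics with arbitrarily large stable spheres which do not enclose the center. See \cite{CM} for a recent survey.

Here we study the same question for the Newton capacity. Let $K$ be the closure of a nonempty, bounded, smooth open set in an asymptotically flat manifold $(M,g)$ of dimension $n\geq 3$. Its capacity $\Capa(K)$ is the least Dirichlet energy of a function which equals $1$ on $K$ and vanishes at infinity. The set $K$ is critical for $\Capa$ at fixed volume precisely when one can solve
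\begin{equation}\label{eq:problem}
\begin{cases}
\Delta_g u=0 & \text{in } \Omega=M\setminus K,\\
u=1,\quad |\nabla u|=\Lambda & \text{on } \Sigma=\partial K,\\
u\to 0 & \text{at infinity}
\end{cases}
\end{equation}
for a constant $\Lambda>0$. Following Fall, Minlend and Ratzkin \cite{FMR}, we call such a set a \emph{critical capacitor}, and we call $\Lambda$ its \emph{field}. In $\R^n$ the critical capacitors with field $\Lambda$ are the balls of radius $(n-2)/\Lambda$. This exterior version of Serrin's theorem \cite{Se} is due to Reichel \cite{R}; see also Sirakov \cite{Si} for disconnected sets.

We now fix the setting. The manifold $(M,g)$ is smooth, connected and complete. Outside a compact set it has a chart $x$ onto $\{|x|>1\}\subset\R^n$ in which
\begin{equation}\label{eq:decay}
g_{ij}=\delta_{ij}+h_{ij},\qquad |\partial^k h|\leq C|x|^{2-n-k}\quad (0\leq k\leq 4).
\end{equation}
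In the main theorem we also ask that the scalar curvature satisfy
\begin{equation}\label{eq:scal}
|R_g|\leq C|x|^{-q}\qquad\text{for some } q>2n-3 .
\end{equation}
With $\Ss$ the unit sphere of $\R^n$, the mass is
\[
m=\frac{1}{2(n-1)|\Ss|}\lim_{s\to\infty}\int_{|x|=s}(\partial_jh_{ij}-\partial_ih_{jj})\frac{x^i}{s}.
\]
These conditions hold for the asymptotically Schwarzschild $3$-manifolds of \cite{HY,BE}. In every dimension, \eqref{eq:scal} follows from the vacuum constraints if the second fundamental form is $O(|x|^{1-n})$. We impose no sign on $R_g$, no parity condition, and no condition on the compact part of $M$.

\begin{thm}\label{thm:main}
Let $(M,g)$ satisfy \eqref{eq:decay} and \eqref{eq:scal}, and suppose $m\neq0$. There are $\Lambda_0,V_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\Lambda\in(0,\Lambda_0)$ there is exactly one critical capacitor with field $\Lambda$. Call it $K_\rho$, where $\rho=(n-2)/\Lambda$.
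\item[(ii)] Every connected critical capacitor of volume greater than $V_0$ is one of the sets $K_\rho$.
\item[(iii)] The rescaled hypersurfaces $\rho^{-1}\partial K_\rho$ converge to $\Ss$ in $\cC^2$ as $\rho\to\infty$, and the $\partial K_\rho$ foliate a neighborhood of infinity.
\end{enumerate}
\end{thm}

In particular, at each large volume the capacity has exactly one connected critical point. The substance of the theorem is the uniqueness in (i) and (ii). A competitor may pass through the compact part of $M$, lie arbitrarily far from it, or have any number of components, and it need not be stable. The existence of the leaves is the routine part. Some hypothesis on the mass is needed, as $\R^n$ shows, but the shape of a critical capacitor is determined without one.

\begin{thm}\label{thm:round}
Assume only \eqref{eq:decay}, and set $x=0$ on the compact part of $M$. For each $\eta>0$, every critical capacitor $K$ with sufficiently small field $(n-2)/\rho$ satisfies
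\[
\{|x-a|<(1-\eta)\rho,\ |x|>\eta\rho\}\subset K\subset\{|x-a|<(1+\eta)\rho\}
\]
for some $a\in\R^n$.
\end{thm}

The starting point of this work is \cite{FMR}, where a foliation by critical capacitors is constructed by perturbing coordinate spheres. The metrics there have the form $(1+\sigma|x|^{1-n})\delta_{ij}+O(|x|^{-n})$, so their mass vanishes, and other solutions are not considered. Theorem \ref{thm:round} applies to those metrics. Jauregui \cite{J} introduced a mass based on capacity and volume, and proposed that the theory of constant mean curvature surfaces should have a counterpart for problem \eqref{eq:problem}. Theorem \ref{thm:main} shows that this counterpart is more rigid than the original. The reason is that \eqref{eq:problem} is nonlocal. Distinct components attract one another, and a distant capacitor feels the mass through its potential, with a force that outweighs the effect of the nearby curvature.

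We borrow several ideas. The comparison of a power of $|\nabla u|$ with $u$, and its use together with a Pohozaev identity, come from Payne and Philippin \cite{PP} and Garofalo and Sartori \cite{GS}. Our Heintze--Karcher estimate adapts the argument of Montiel and Ros \cite{MR}, and we use its deficit to find balls, as Ciraolo and Maggi \cite{CiM} do for almost constant mean curvature. Locating a solution by a balancing formula goes back to \cite{HY,QT}, and the finite dimensional reduction follows \cite{Ye,BE,FMR}. Two questions remain untreated here: metrics which decay more slowly than \eqref{eq:decay}, and sets of large volume which have many components and a field that is not small.

The paper is organized as follows. In Section \ref{sec:reform} we rescale the problem. Section \ref{sec:prelim} contains estimates valid for every critical capacitor. In Section \ref{sec:balls} we show that a critical capacitor with small field is close to a union of balls, and then that there is only one ball. In Section \ref{sec:linear} we compute the force which the metric exerts on a ball and analyze the linearized problem. In Section \ref{sec:nonlinear} we use this force to locate the ball, and in Section \ref{sec:foliation} we construct the foliation and finish the proof.

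\section{Reformulation of the problem}\label{sec:reform}

After dilating the chart we may assume $\frac12\delta_{ij}\leq g_{ij}\leq2\delta_{ij}$ in it. Given a critical capacitor with field $\Lambda$, put
\[
\lambda=\frac1\rho=\frac{\Lambda}{n-2},\qquad \e=\lambda^{n-2},\qquad \tau=\e\log(2+1/\lambda).
\]
We replace $g$ by $\lambda^2g$ and $x$ by $\lambda x$, keeping the same names. From now on $|\nabla u|=n-2$ on $\Sigma$, and the chart covers $\{|x|>\lambda\}$. We extend $u$ by $1$ on $K$ and write $v=1-u$. The model solution is $u_0(y)=\min\{1,|y|^{2-n}\}$.

Let $M_s=M\setminus\{|x|>s\}$. We call $M_\lambda$ the \emph{core}, fix a point $o$ in it, and set $r=|x|$ in the chart and $r=\lambda$ on the core. Then
\begin{equation}\label{eq:scaled}
|\partial^kh|\leq C\e r^{2-n-k}\ \text{ in the chart},\qquad |\Ric|\leq C\e r^{-n}\ \text{ on } M .
\end{equation}
Constants $c,C>0$ depend only on the original manifold. We fix a cutoff $\chi$, a smooth function of $|x|/\lambda$ which vanishes near the core and equals $1$ outside $M_{2\lambda}$. We write $|\cdot|$ for Riemannian volume or area, $B(a,s)$ for Euclidean balls, $\nu$ for the unit normal pointing out of $K$, and $H$ for the sum of the principal curvatures, so that $H=n-1$ on $\Ss$.

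The manifold $M$ is uniformly Euclidean outside a compact set, so it satisfies the volume doubling and Poincar\'e inequalities \cite{CS}. Its Green's function therefore obeys the scale invariant bounds
\begin{equation}\label{eq:green}
c\,d(p,y)^{2-n}\leq G(p,y)\leq C\,d(p,y)^{2-n}.
\end{equation}
Let $\mu$ be $n-2$ times the area measure of $\Sigma$. Then $-\Delta u=\mu$ and $u=G\mu$. The set $\Omega$ is connected, because $u$ would be constant on a bounded component.

We often argue with a sequence of critical capacitors. We then omit the index, pass to subsequences freely, and write $o(1)$ for quantities which tend to zero. When $\lambda\to0$ the core has diameter $O(\lambda)$, and we identify it with the origin.

\section{Preliminary estimates}\label{sec:prelim}

In this section and the next we use only \eqref{eq:decay}. The estimates of this section hold for all $\lambda>0$.

\subsection{Gradient bounds}

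\begin{lem}\label{lem:grad}
{\rm(a)} There is $R_1$ such that, if $s\geq R_1\lambda$ and $f$ is harmonic near $M_s$, then $\sup_{M_s}|\nabla f|\leq C\sup_{\partial M_s}|\nabla f|$.

{\rm(b)} We have $|\nabla u|\leq C$ on $M$.
\end{lem}

\begin{proof}
We work in the original metric, where (b) reads $|\nabla u|\leq C\Lambda$. Harnack's inequality on annuli and the maximum principle give $\vartheta\in(0,1)$ such that $\osc_{M_s}f\leq\vartheta\osc_{M_{2s}}f$ for all $s\geq2$ and all $f$ harmonic on $M$. Fix $\gamma\in(0,1)$ with $2^{1-\gamma}\vartheta<1$. For large $R_0$ the functions $|x|^{-\gamma}$ and $1+|x|^{-\gamma}$ are supersolutions of $\Delta+|\Ric|$ in $\{|x|\geq R_0\}$.

Let $f$ be harmonic in an open set $\Omega$, with $|\nabla f|\leq\Lambda$ on $\partial\Omega$ and $\nabla f\to0$ at infinity. Put $A=\sup_{\Omega\cap M_{R_0}}|\nabla f|$. By Bochner's formula $|\nabla f|$ is a subsolution of the same operator, so
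\[
|\nabla f|\leq2\Lambda+A(R_0/|x|)^\gamma\qquad\text{in }\Omega\setminus M_{R_0}.
\]
It thus suffices to show $A\leq C\Lambda$.

This holds whenever $\Omega$ contains the interior of $M_{R_1}$, for suitable $R_1$ and $C$. Otherwise there is a sequence with $A=1$, $\Lambda\to0$ and $\Omega$ exhausting $M$. After subtracting constants we obtain in the limit a nonconstant harmonic function on $M$ with $|\nabla f|\leq C|x|^{-\gamma}$. Then $\osc_{M_s}f\leq Cs^{1-\gamma}$, which contradicts the choice of $\gamma$. This proves (a), and also (b) when $K$ misses $M_{R_1}$.

If $K$ meets $M_{R_1}$, each $p\in\Omega\cap M_{R_0}$ lies at a bounded distance $d$ from $K$. The function $v$ is positive and harmonic in the geodesic ball of radius $d$ about $p$. Harnack's inequality, and Hopf's barrier at a point where this ball touches $\Sigma$, give $v(p)\leq C\Lambda d$. Hence $|\nabla u|(p)\leq Cv(p)/d\leq C\Lambda$.
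\end{proof}

Testing $-\Delta u=\mu$ with a cutoff shows that $\Sigma$ has area at most $Cs^{n-1}$ in any geodesic ball of radius $s$. With \eqref{eq:green} this gives
\begin{equation}\label{eq:smallset}
G(\mu|_E)\leq C|E|^{1/(n-1)}\qquad\text{for Borel sets }E\subset\Sigma.
\end{equation}

Let $K'$ be a union of components of $K$. Write $\Sigma'=\partial K'$, $\mu'=\mu|_{\Sigma'}$ and $U=G\mu'$. Since $U\leq1$, we have $-\Delta(U-U^2/2)\geq|\nabla U|^2$. Integrating against $G(o,\cdot)\geq cr^{2-n}$ yields
\begin{equation}\label{eq:weighted}
\int r^{2-n}\,d\mu'+\int_M r^{2-n}|\nabla U|^2\leq CU(o)\leq C.
\end{equation}

\subsection{The stress tensor}
Define
\[
S[U]=dU\otimes dU-\tfrac12|\nabla U|^2g,\qquad T=S[u]+\tfrac12(n-2)^2\,\mathbf 1_K\,g .
\]

\begin{lem}\label{lem:stress}
Let $K'$ and $U$ be as above and put $u'=u-U$. For every smooth vector field $X$ of at most linear growth,
\begin{equation}\label{eq:stress}
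\int_M\la S[U],\nabla X\ra+\frac{(n-2)^2}2\int_{K'}\Div X=-\int Xu'\,d\mu'.
\end{equation}
In particular $\int_M\la T,\nabla X\ra=0$. Moreover
\begin{equation}\label{eq:poho}
\Big|\frac{(n-2)^2}{2}\big(|\Sigma'|-n|K'|\big)-\int\Big(\chi\, x\cdot\partial u'+\frac{n-2}2u'\Big)d\mu'\Big|
\leq C\e\Big(U(o)+\int_{K'}r^{2-n}\Big),
\end{equation}
and
\begin{equation}\label{eq:global}
\int_Kr^{2-n}\leq C(1+\lambda^2),\qquad \big|\,|\Sigma|-n|K|\,\big|\leq C\e(1+\lambda^2).
\end{equation}
\end{lem}

\begin{proof}
The tensor $S[U]$ is divergence free off $\Sigma'$ and is $O(r^{2-2n})$ at infinity. On the inner side of $\Sigma'$ we have $\nabla U=-\nabla u'$, and on the outer side $\nabla U=-(n-2)\nu-\nabla u'$. So $S[U](X,\nu)$ jumps by $\frac12(n-2)^2\la X,\nu\ra+(n-2)Xu'$ across $\Sigma'$. The divergence theorem gives \eqref{eq:stress}.

For $X=\chi x$ we have $|\nabla X-\mathrm{Id}|\leq C\e r^{2-n}$ on all of $M$. Also
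\[
\int_M\operatorname{tr}S[U]=-\frac{n-2}2\int_M|\nabla U|^2=-\frac{n-2}2\int(1-u')\,d\mu'.
\]
Now \eqref{eq:poho} follows from \eqref{eq:stress} and \eqref{eq:weighted}.

Finally take $K'=K$ and $X=\chi|x|^{2-n}x$. Then $|\nabla X|\leq Cr^{2-n}$ everywhere, and $\Div X\geq r^{2-n}$ outside $M_{C\lambda}$. Hence \eqref{eq:stress} and \eqref{eq:weighted} give the first bound in \eqref{eq:global}. The second is then \eqref{eq:poho} with $K'=K$.
\end{proof}

\subsection{The mean curvature}
Let $\omega(x)=\tau|x|^{2-n}(1+|x|^{-1})$.

\begin{lem}\label{lem:H}
At each $p\in\Sigma$ with $|p|\geq4\lambda$ we have $H(p)\geq n-1-C\omega(p)$.
\end{lem}

\begin{proof}
In $\overline\Omega$ let $F=(|\nabla u|/(n-2))^{(n-2)/(n-1)}$, and let $F=0$ elsewhere. Bochner's formula and the refined Kato inequality $|\nabla^2u|^2\geq\frac n{n-1}|\nabla|\nabla u||^2$ give $\Delta F\geq-|\Ric|F$ in $\Omega$. On $\Sigma$ we have $F=u=1$ and $\partial_\nu|\nabla u|=-H|\nabla u|$, so
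\begin{equation}\label{eq:normal}
\partial_\nu(u-F)=\frac{n-2}{n-1}\big(H-(n-1)\big).
\end{equation}

With $\beta=\frac{n-2}{2(n-1)}$, H\"older's inequality and \eqref{eq:weighted} give
\[
\int_{r\geq1}r^{-n}F\leq C\Big(\int r^{2-n}|\nabla u|^2\Big)^\beta\Big(\int_{r\geq1}r^{-n-2\beta/(1-\beta)}\Big)^{1-\beta}\leq C.
\]
Since $F$ is bounded, $\int_M|\Ric|F\leq C\tau$. To bound the potential of $|\Ric|F$ at a point $y$, we use \eqref{eq:scaled} within distance $c\,r(y)$ of $y$ and this integral bound elsewhere. The maximum principle then gives
\begin{equation}\label{eq:F}
F\leq u+G(|\Ric|F)\leq u+C\tau r^{2-n}.
\end{equation}

We turn this into a bound at the boundary. Let $\ell=\min\{1,|p|/2\}$. In $B(p,\ell)$ we have $F-u\leq A$ and $\Delta F\geq-CA\ell^{-2}$, where $A=C\tau|p|^{2-n}$. By Lemma \ref{lem:grad} the function $z=v/\ell$ takes values in $[0,C_1]$ there, with $C_1\geq1$. For $k\geq2$ consider
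\[
\Psi=F-u-A\big(kz(2C_1-z)+\ell^{-2}|x-p|^2\big)\qquad\text{on }\Omega\cap B(p,\ell)\cap\{v<\tfrac12\}.
\]
We have $\Psi\leq0$ on the boundary of this set. At a positive interior maximum we would have $F>u>\frac12$, hence $|\nabla v|^2\geq c$, and so $\Delta\Psi\geq A\ell^{-2}(2kc-C)$. This is impossible once $k$ is large. Thus $\Psi\leq0=\Psi(p)$, and therefore $\partial_\nu(F-u)(p)\leq CA/\ell$. The lemma follows from \eqref{eq:normal}.
\end{proof}

\section{Approximation by a single ball}\label{sec:balls}

\subsection{A Heintze--Karcher estimate}
Fix $s\geq4\lambda$ so large that $\omega$ is below a small fixed constant on $\{|x|\geq s\}$. Regard $\Gamma=\Sigma\cap\{|x|\geq s\}$ as a compact subset of $\R^n$, with Euclidean normal $\nu_0$. For $p\in\Sigma\setminus M_s$ let $t(p)$ be the supremum of the numbers $t$ for which $B(p-t\nu_0,t)$ misses $\Gamma$. A ball with another closed ball removed is connected, so
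\begin{equation}\label{eq:inball}
B\big(p-t(p)\nu_0,t(p)\big)\setminus\overline B(0,s)\subset K .
\end{equation}
Let $Z$ be the set of $y\in K\setminus M_s$ which have a Euclidean nearest point in $\Gamma$ lying on $\partial B(0,s)$. If $y\in Z$ then
\begin{equation}\label{eq:Zball}
B(y,|y|-s)\subset K.
\end{equation}
By \eqref{eq:global} this forces $|y|\leq C(1+s)$. In particular $|Z|\leq C(1+s)^n$.

\begin{lem}\label{lem:HK}
We have $t(p)\leq1+C\omega(p)$, and
\[
\int_{\Sigma\setminus M_s}(1-t(p))_+^n\leq C\big(s^n+|Z|+\tau(1+s^{-1})(1+\lambda^2)\big).
\]
\end{lem}

\begin{proof}
Let $\kappa_i$ be the Euclidean principal curvatures at $p$ and $H_0$ their sum. Since $\kappa_i\leq1/t(p)$, we have $\max|\kappa_i|\leq C(1/t(p)+(H_0)_-)$. Also $|H-H_0|\leq C\omega(1+\max|\kappa_i|)$. Combining these with Lemma \ref{lem:H} and absorbing the term $\omega(H_0)_-$, we find $H_0\geq n-1-C\omega(1+1/t(p))$. Hence for $0\leq t\leq t(p)$
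\[
0\leq\prod_i(1-t\kappa_i)^{1/(n-1)}\leq1-\frac{tH_0}{n-1}\leq1-t+C\omega(1+t).
\]
This gives the bound on $t(p)$, and also
\[
n\int_0^{t(p)}\prod_i(1-t\kappa_i)\,dt\leq1-(1-t(p))_+^n+C\omega(p).
\]
Every point of $K\setminus(M_s\cup Z)$ has the form $p-t\nu_0$ with $p\in\Sigma\setminus M_s$ and $0\leq t\leq t(p)$. The Euclidean and Riemannian measures differ by factors $1+O(\omega)$. So the area formula gives
\[
n|K|\leq|\Sigma|-\int_{\Sigma\setminus M_s}(1-t(p))_+^n+C\Big(s^n+|Z|+\int_\Gamma\omega+\int_{K\setminus M_s}\omega\Big).
\]
We conclude with \eqref{eq:weighted} and \eqref{eq:global}.
\end{proof}

The errors in this estimate do not grow with the size of $K$. This will let us treat all components at once. When $\lambda\to0$ we always take $s=\tau^{1/n}$. Then $s\to0$, $s/\lambda\to\infty$, $\tau/s\to0$, and $\omega\to0$ uniformly outside $M_s$.

\begin{lem}\label{lem:Z}
If $\lambda\to0$ then $|Z|\to0$.
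\end{lem}

\begin{proof}
Suppose not. As the sets $Z$ are bounded, we can choose two sequences of points of $Z$ converging to nonzero points $y,y'$ with $y/|y|\neq y'/|y'|$. The functions $v$ converge locally uniformly to a Lipschitz function $v_\infty\geq0$. It is subharmonic away from the origin, hence on $\R^n$. By \eqref{eq:Zball} it vanishes on $B(y,|y|)\cup B(y',|y'|)$. Any blow-up of $v_\infty$ at the origin is nonnegative and subharmonic, grows at most linearly, and vanishes outside a wedge of opening less than $\pi$. It is zero by the Phragm\'en--Lindel\"of principle. Thus $v_\infty(x)=o(|x|)$ as $x\to0$.

Fix a small $\ell>0$. The closed ball of radius $\ell/4$ about $\ell y/|y|$ eventually lies in the interior of $K$. Since $Z\neq\emptyset$, the boundary of the connected unbounded set $\Omega$ meets $\partial B(0,s)$, and so $\Omega$ meets $\partial B(0,\ell)$. Move the center of our ball along $\partial B(0,\ell)$ until the ball first touches $\Sigma$. A barrier in the concentric annulus with radii $\ell/4$ and $\ell/2$ gives, at the touching point,
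\[
n-2=|\nabla v|\leq C\ell^{-1}\sup_{\ell/2\leq|x|\leq2\ell}v .
\]
Passing to the limit and then letting $\ell\to0$, we reach a contradiction.
\end{proof}

\subsection{Decomposition into balls}

\begin{lem}\label{lem:ball}
Consider a sequence of critical capacitors and points $p\in\Sigma\setminus M_s$ with $t(p)\to1$. Assume either that $\lambda\to0$ and $\inf|p|>0$, or that $\inf\lambda>0$ and $|p|/s\to\infty$. Put $a=p-t(p)\nu_0$. Then $u(a+\cdot)\to u_0$ locally uniformly.
\end{lem}

\begin{proof}
Use the coordinate $y=x-a$, and let $p_\infty\in\Ss$ be the limit of $p-a$. The metrics converge to the Euclidean metric away from at most one point, which is not $p_\infty$. The functions $u$ converge to a Lipschitz superharmonic function $u_\infty\geq0$, which equals $1$ on the unit ball by \eqref{eq:inball}. Hence $u_\infty\geq u_0$. If they differ, Hopf's lemma gives $\sigma\in(0,\frac12)$ with $1-u_\infty\leq(1-2\sigma)(1-u_0)$ near $\Ss$. Let
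\[
\varphi=(1-\sigma)(1-|y|^{2-n})+|y-p_\infty|^2-2n(|y|-1)^2 .
\]
In a small fixed ball $B$ about $p_\infty$ we eventually have $\Delta_g\varphi<0$ and $|\nabla\varphi|_g<n-2$. Also $1-u_\infty\leq\varphi-|y-p_\infty|^2$ on $B\cap\{|y|\geq1\}$.

On $\overline\Omega\cap\overline B$ we have $|y|\geq t(p)$. So there $v-\varphi\leq-|y-p_\infty|^2+o(1)$, while $v-\varphi=o(1)$ at $p$. The maximum of $v-\varphi$ over this set is therefore attained in the open ball $B$. It is not attained in $\Omega$, where $\Delta_g(v-\varphi)>0$. So it is attained on $\Sigma$, and there $n-2=\partial_\nu v\leq\partial_\nu\varphi<n-2$, which is absurd.
\end{proof}

\begin{prop}\label{prop:balls}
Let $\lambda\to0$. Then $K$ is a disjoint union of compact sets $K_1,\dots,K_N$, where $N$ may vary along the sequence, and there are points $a_i\in\R^n$ such that the following hold uniformly in $i$.
\begin{enumerate}
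\item[(a)] $|a_i-a_k|\to\infty$ for $k\neq i$.
\item[(b)] $u(a_i+\cdot)\to u_0$ locally uniformly, and $\mu(K_i)\to(n-2)|\Ss|$.
\item[(c)] $\{|x-a_i|<1-o(1),\ |x|>s\}\subset K_i\subset\{|x-a_i|<1+o(1)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:HK} and \ref{lem:Z} there are numbers $\eta\to0$ such that the set of $p\in\Sigma\setminus M_s$ with $t(p)<1-\eta$ has area $o(1)$. Call $p\in\Sigma$ \emph{good} if $|p|\geq\ell$ and $t(p)\geq1-\eta$. Here $\ell>0$ is fixed, and so small that, by \eqref{eq:smallset}, the remaining points of $\Sigma$ contribute at most $\frac12$ to $u=G\mu$. As $u=1$ on $\Sigma$, good points exist. Lemma \ref{lem:ball} applies to every sequence of good points.

We claim that all points of $\Sigma$ lie within a bounded distance of the good set. Suppose the distance $d$ from $p\in\Sigma$ to the good set tends to infinity. Choose a good point within distance $2d$ of $p$, let $a$ be its center, and let $z$ be a point with $|z-a|=L$, where $L>1$ is fixed. Every good point $y$ eventually satisfies $d(z,y)\leq4d(p,y)$. By \eqref{eq:green},
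\[
1=u(p)\leq\tfrac12+Cu(z)\leq\tfrac12+CL^{2-n}+o(1).
\]
This is false for large $L$, which proves the claim.

By Lemma \ref{lem:ball}, every point of $\Sigma$ is therefore within distance $1+o(1)$ of the center of a good point. The same lemma shows that the distance between two centers tends either to $0$ or to $\infty$. Let $a_1,\dots,a_N$ be a maximal set of centers at mutual distances at least $1$, and let $K_i=K\cap\{|x-a_i|<2\}$. The complement of the balls $\{|x-a_i|<\frac32\}$ is connected and unbounded and misses $\Sigma$, so the sets $K_i$ cover $K$. Now (a), (b) and (c) follow from Lemma \ref{lem:ball}, \eqref{eq:inball} and the equation $-\Delta u=\mu$.
\end{proof}

We need one result from the regularity theory of free boundaries. There is $\eta_0>0$ with the following property. Let $g$ be a metric on $B(0,1)$ which is $\eta_0$-close to the Euclidean metric in $\cC^3$. Let $v\geq0$ be $g$-harmonic in $\{v>0\}$, with $|\nabla v|_g=1$ on the free boundary, and suppose $(x_n-\eta_0)_+\leq v\leq(x_n+\eta_0)_+$. Then in $B(0,\frac12)$ the free boundary is a graph with bounded $\cC^{2,3/4}$ norm. The H\"older estimate for the normal is due to De Silva \cite{DS} (see \cite{DFS} for operators in divergence form), and the higher estimate follows by the hodograph transform of Kinderlehrer and Nirenberg \cite{KN}.

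Let $V_1$ be the space of linear functions on $\Ss$. Suppose that $|a_i|\to\infty$ or $|a_i|\to0$. Applying the regularity theorem at a small fixed scale, and interpolating, we find
\begin{equation}\label{eq:graph}
\partial K_i=\{a_i+(1+\psi_i(\theta))\theta:\theta\in\Ss\},\qquad \psi_i\to0\text{ in }\cC^{2,1/2}(\Ss).
\end{equation}
In the second case we use that $M_s\subset K$, because $\Omega$ is connected. Moving $a_i$ by $\xi$ changes $\psi_i$ by $-\la\xi,\theta\ra$ to first order. So after moving $a_i$ by $o(1)$ we may assume that $\psi_i$ is $L^2$-orthogonal to $V_1$.

\subsection{There is only one ball}

\begin{prop}\label{prop:one}
In Proposition \ref{prop:balls} we eventually have $N=1$.
\end{prop}

\begin{proof}
Suppose $N\geq2$, and order the centers so that $|a_1|\leq|a_2|\leq\cdots$. Then $|a_2|\to\infty$. If $|a_1|/|a_2|\to0$, let $I=\{2,\dots,N\}$. Otherwise we may assume $\inf|a_1|/|a_2|>0$, and we let $I=\{1,\dots,N\}$. In both cases $|a_i|\to\infty$ uniformly for $i\in I$, and for each $i\in I$ there is $k\neq i$ with $|a_k|\leq C|a_i|$. In this proof constants may depend on the sequence. Write $\Sigma_i=\partial K_i$ and $\mu_i=\mu|_{\Sigma_i}$.

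\smallskip\noindent\emph{Step 1: each ball has a definite deficit.} Let $i\in I$. By \eqref{eq:green} the charge on $K_k$ has potential at least $c|a_i|^{2-n}$ on $K_i$. So $G\mu_i\leq1-c|a_i|^{2-n}$ on $K_i$. Integrating against the equilibrium measure of $K_i$ gives
\begin{equation}\label{eq:charge}
(n-2)|\Sigma_i|\leq(1-c|a_i|^{2-n})\Capa(K_i).
\end{equation}

We bound the capacity with the classical test function whose level sets are parallel surfaces \cite{PS}. By \eqref{eq:graph}, $K_i$ is a convex subset of $\R^n$. Let $A$ and $V$ be its Euclidean area and volume, and put $\kappa=A/(nV)$. By the Brunn--Minkowski inequality the volume $V(t)$ of its parallel body at distance $t$ has a concave $n$th root. Hence $V(t)\leq V(1+\kappa t)^n$ and $V'(t)\leq A(1+\kappa t)^{n-1}$. So the function $\phi=(1+\kappa\operatorname{dist}(x,K_i))^{2-n}$ has Euclidean energy at most $(n-2)\kappa A$.

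Now use $\chi\phi+(1-\chi)\phi(0)$ as a test function on $M$. Its energy exceeds that of $\phi$ by at most
\[
C\e\int r^{2-n}(1+|x-a_i|)^{2-2n}\,dx\leq C\e|a_i|^{2-n}.
\]
The ratios $A/|\Sigma_i|$ and $V/|K_i|$ are $1+O(\e|a_i|^{2-n})$. Thus
\[
\Capa(K_i)\leq(1+C\e|a_i|^{2-n})\frac{(n-2)|\Sigma_i|^2}{n|K_i|}.
\]
Together with \eqref{eq:charge}, and since $\e\to0$, this yields
\begin{equation}\label{eq:deficit}
|\Sigma_i|-n|K_i|\geq c|a_i|^{2-n}\qquad(i\in I).
\end{equation}

\smallskip\noindent\emph{Step 2: the deficits cannot be balanced.} Apply \eqref{eq:poho} to $K'=\bigcup_{i\in I}K_i$. Its right side is at most $C\e\sum_{i\in I}|a_i|^{2-n}$. We claim that
\[
x\cdot\partial u'+\tfrac{n-2}2u'\leq0\qquad\text{on }\Sigma'.
\]
If $1\in I$ then $u'=0$. Otherwise $u'=G\mu_1$, and the points $p\in\Sigma'$ satisfy $|p|/(1+|a_1|)\to\infty$. By \eqref{eq:green}, any limit of the functions $y\mapsto|p|^{n-2}u'(|p|y)$ is harmonic in $\R^n\setminus\{0\}$ and comparable to $|y|^{2-n}$, so it is a multiple of $|y|^{2-n}$. Hence $x\cdot\partial u'=-(n-2+o(1))u'$ on $\Sigma'$, and the claim holds. Now \eqref{eq:poho} and \eqref{eq:deficit} give
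\[
c\sum_{i\in I}|a_i|^{2-n}\leq|\Sigma'|-n|K'|\leq C\e\sum_{i\in I}|a_i|^{2-n},
\]
which contradicts $\e\to0$.
\end{proof}

Propositions \ref{prop:balls} and \ref{prop:one} prove Theorem \ref{thm:round}. The same tools relate the volume of a connected capacitor to its field.

\begin{prop}\label{prop:volume}
Along any sequence of connected critical capacitors whose volumes in the original metric tend to infinity, $\lambda\to0$.
\end{prop}

\begin{proof}
The hypothesis says $|K|/\lambda^n\to\infty$. Suppose $\inf\lambda>0$. Choose $s$ and $s'$ with $s/\lambda\to\infty$, $s'/s\to\infty$ and $(s')^n=o(|K|)$. Then $\omega\to0$ outside $M_s$, and $|\Sigma|=(n+o(1))|K|$ by \eqref{eq:global}. The right side in Lemma \ref{lem:HK} is $O(s^n)=o(|\Sigma|)$, and $|\Sigma\cap M_{s'}|=o(|\Sigma|)$. So there are points $p\in\Sigma\setminus M_{s'}$ with $t(p)\to1$. By Lemma \ref{lem:ball}, $K$ meets $B(a,2)$ but eventually misses $\partial B(a,2)$. Being connected, $K$ lies in $B(a,2)$. Thus $|K|\leq C$, a contradiction.
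\end{proof}

\section{Expansion of the force and linear analysis}\label{sec:linear}

From now on we assume \eqref{eq:scal}, and we may suppose $q\leq2n-2$.

\subsection{The force on a ball}
Let $T_a$ be the tensor $T$ for the ball $B(a,1)$ in Euclidean space. Define $W\in\cC^{1,1}(\R^n)$ by
\[
W(y)=\begin{cases}n-1-(n-2)|y|^2,&|y|\leq1,\\ |y|^{4-2n},&|y|\geq1.\end{cases}
\]
Then
\begin{equation}\label{eq:airy}
T_a^{ij}(x)=\frac{n-2}{4(n-1)}\big(\partial_i\partial_jW-\delta_{ij}\Delta W\big)(x-a).
\end{equation}
Indeed, inside the ball both sides equal $\frac12(n-2)^2\delta_{ij}$. Outside, both have the eigenvalue $\frac12(n-2)^2|x-a|^{2-2n}$ in the radial direction and its negative in the tangential directions.

Extend $\hat h=\chi h$ by zero to $\R^n$, and let $\cR=\partial_i\partial_j\hat h_{ij}-\Delta\hat h_{ii}$ be its linearized scalar curvature. We have $\cR(x)=\lambda^{-2}\cR_1(x/\lambda)$ for a fixed function $\cR_1$. By \eqref{eq:decay}, \eqref{eq:scal} and the definition of the mass,
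\[
|\cR_1(z)|\leq C(1+|z|)^{-q},\qquad \int_{\R^n}\cR_1=\bar m:=2(n-1)|\Ss|\,m .
\]
Define the \emph{force}
\[
\cF(a)=\int_{\R^n}\nabla W(x-a)\,\cR(x)\,dx=\e\int_{\R^n}\nabla W(\lambda z-a)\,\cR_1(z)\,dz .
\]
Integrating by parts in \eqref{eq:airy}, we obtain for each $\xi\in\R^n$
\begin{equation}\label{eq:force}
\int_{\R^n}T_a^{ij}\,\partial_\xi\hat h_{ij}\,dx=-\frac{n-2}{4(n-1)}\la\cF(a),\xi\ra .
\end{equation}

\begin{lem}\label{lem:force}
As $\lambda\to0$, uniformly in $a\in\R^n$,
\[
\e^{-1}\cF(a)=\bar m\,\nabla W(-a)+o(1)(1+|a|)^{3-2n}.
\]
On $\{|a|\leq\frac14\}$, the function $\e^{-1}\cF$ tends to $2(n-2)\bar m\,a$ in $\cC^1$, and $\lambda\partial_\lambda(\e^{-1}\cF)\to0$ uniformly.
\end{lem}

\begin{proof}
Let $D=1+|a|$. For $|x|\leq D/4$ we have $|\nabla W(x-a)-\nabla W(-a)|\leq CD^{3-2n}\min\{1,|x|\}$. So replacing $\nabla W(x-a)$ by $\nabla W(-a)$ in this region costs at most
\[
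C\e D^{3-2n}\int\min\{1,\lambda|z|\}\,|\cR_1(z)|\,dz=o(\e)D^{3-2n}.
\]
For $|x|>D/4$ we have $|\cR|\leq C\lambda^{q-2}|x|^{-q}$. The same replacement there costs at most
\[
C\lambda^{q-2}\big(D^{-q}\log(1+D)+D^{3-2n}\big).
\]
This too is $o(\e)D^{3-2n}$, because $q>2n-3\geq n$.

For the last statement we differentiate under the integral sign and use dominated convergence. Here $\nabla^2W=-2(n-2)\,\mathrm{Id}$ on the unit ball, and $(1+|y|)|\nabla^2W(y)|$ is bounded.
\end{proof}

Note that
\begin{equation}\label{eq:gradW}
|\nabla W(-a)|=2(n-2)\min\{|a|,|a|^{3-2n}\}.
\end{equation}
So when $m\neq0$ the leading term of the force vanishes only at $a=0$.

\subsection{The linearized operator}
Let $\cX$ be the space of functions in $\cC^{2,1/2}(\Ss)$ orthogonal to $V_1$. Let $\cM$ be the weighted H\"older space of symmetric tensors on $\{|y|\geq\frac34\}$ of class $\cC^{2,3/4}$ which decay like $|y|^{2-n}$. For small $\psi\in\cX$ and $k\in\cM$, let $u$ be the equilibrium potential of the surface $\{(1+\psi(\theta))\theta\}$ in the exterior metric $\delta+k$. Define
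\[
\cN(\psi,k)(\theta)=|\nabla u|_{\delta+k}\big((1+\psi(\theta))\theta\big)-(n-2).
\]

Pull the problem back to $\{|y|\geq1\}$ by the map $y\mapsto(1+\zeta(|y|)\psi(y/|y|))y$, where $\zeta$ is a cutoff equal to $1$ near $1$. The new metric has coefficients of class $\cC^{1,1/2}$, which depend on $(\psi,k)$ in a $\cC^1$ manner. The flat Dirichlet Laplacian is an isomorphism between the weighted spaces $\cC^{2,1/2}_{-1/2}$ and $\cC^{0,1/2}_{-5/2}$, since $2-n<-\frac12<0$; see \cite[Section 3.3]{FMR}. Hence $\cN$ is a $\cC^1$ map into $\cC^{1,1/2}(\Ss)$.

\begin{lem}\label{lem:reduction}
{\rm(a)} For small $\psi\in\cX$ we have $\|\psi\|_{\cC^{2,1/2}}\leq C\|\cN(\psi,0)\|_{\cC^{1,1/2}}$.

{\rm(b)} For small $k\in\cM$ there is a unique small pair $(\psi(k),b(k))\in\cX\times\R^n$ with $\cN(\psi,k)=\la b,\theta\ra$. It is a $\cC^1$ function of $k$ and vanishes at $k=0$.

{\rm(c)} For $|a|\leq\frac14$ let $k_a\in\cM$ be the restriction of $\hat h(a+\cdot)$. Then
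\[
b'(0)k_a=\frac{n}{8(n-1)|\Ss|}\,\cF(a).
\]
\end{lem}

\begin{proof}
If $\psi$ is a spherical harmonic of degree $l$, the first variation of $u$ is $(n-2)|y|^{2-n-l}\psi$. It follows that $D_\psi\cN(0,0)\psi=(n-2)(l-1)\psi$. So $D_\psi\cN(0,0)$ is a multiple of the Dirichlet-to-Neumann operator of the ball minus the identity, as in \cite{FMR}. It is an isomorphism from $\cX$ onto the orthogonal complement of $V_1$ in $\cC^{1,1/2}(\Ss)$. This gives (a), and the implicit function theorem gives (b).

For (c) consider the metric $g_t=\delta+t\hat h(a+\cdot)$ on $\R^n$, with $t$ small, and the surface $\Sigma_t$ given by $\psi(tk_a)$. Define $T$ as before. Now $|\nabla u|=n-2+\la b(tk_a),\theta\ra$ on $\Sigma_t$. So for a constant vector field $\xi$ the divergence theorem gives
\[
\frac t2\int_{\R^n}T^{ij}\,\partial_\xi\hat h_{ij}(a+\cdot)\,dV_{g_t}=-\frac12\int_{\Sigma_t}\big(|\nabla u|^2-(n-2)^2\big)\la\xi,\nu\ra .
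\]
Divide by $t$ and let $t\to0$. The right side tends to $-\frac{n-2}{n}|\Ss|\,\la b'(0)k_a,\xi\ra$, and the limit of the left side is given by \eqref{eq:force}.
\end{proof}

\section{Solving the nonlinear problem}\label{sec:nonlinear}

We now locate the single ball of Proposition \ref{prop:one}. We do not need any regularity of $\Sigma$ when it passes near the core.

\begin{prop}\label{prop:center}
Suppose $m\neq0$ and $\lambda\to0$. Then the center $a=a_1$ tends to $0$.
\end{prop}

\begin{proof}
We may assume that $a$ is bounded or that $|a|\to\infty$. In the second case we choose $a$ so that the function $\psi$ in \eqref{eq:graph} belongs to $\cX$.

Apply Lemma \ref{lem:stress} with $X=\chi\xi$, where $\xi$ is a unit vector. Outside $M_{2\lambda}$ we have $2\la T,\nabla X\ra=T^{ij}\partial_\xi h_{ij}$, and inside it $|\nabla X|\leq C/\lambda$. Write $\mathbb T^{ij}=T^{ij}\sqrt{\det g}$. Comparing with \eqref{eq:force} and using \eqref{eq:scaled}, we get
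\begin{equation}\label{eq:error}
\e^{-1}|\cF(a)|\leq C\int_{|x|>2\lambda}|\mathbb T-T_a|\,|x|^{1-n}\,dx+C\lambda\sup_{M_{2\lambda}}(|T|+|T_a|).
\end{equation}
We will show that the right side is $o(1)(1+|a|)^{3-2n}$. Then Lemma \ref{lem:force} and \eqref{eq:gradW} force $a\to0$.

\smallskip\noindent\emph{Case 1: $a$ is bounded.} By Proposition \ref{prop:balls} and interior estimates, $\mathbb T-T_a\to0$ almost everywhere. By Lemma \ref{lem:grad} and \eqref{eq:green}, $|T|+|T_a|\leq C(1+r)^{2-2n}$. So the right side of \eqref{eq:error} tends to zero by dominated convergence.

\smallskip\noindent\emph{Case 2: $D=|a|\to\infty$.} We first treat the complement of $B(a,D/2)$. Let $\hat a$ be the limit of $a/D$. By \eqref{eq:green}, any limit of the functions $y\mapsto D^{n-2}u(Dy)$ is bounded by $C|y-\hat a|^{2-n}$ and is harmonic away from $\hat a$ and $0$. Since $\mu(M)\to(n-2)|\Ss|$, the limit is $|y-\hat a|^{2-n}$. Interior estimates, and Lemma \ref{lem:grad}(a) applied in $M_{D/4}$, give $|T|\leq C(D+r)^{2-2n}$ outside $B(a,D/2)$. By dominated convergence in the variable $y$, this region contributes $o(D^{3-2n})$ to the integral in \eqref{eq:error}. The last term in \eqref{eq:error} is $O(\lambda D^{2-2n})$.

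Put $\sigma=\e D^{2-n}$, which bounds $h$ near the ball up to a constant. It remains to prove
\begin{equation}\label{eq:near}
\int_{B(a,D/2)}|\mathbb T-T_a|\,dx\leq C\sigma ,
\end{equation}
for then this region contributes $O(\e D^{3-2n})$.

Let $\tilde u$ be the Euclidean equilibrium potential of $K$. By \eqref{eq:graph} we have $|\partial^k\tilde u|\leq C|x-a|^{2-n-k}$ outside $K$ for $k\leq2$, with the corresponding H\"older bounds. The function $\hat u=\chi\tilde u+(1-\chi)\tilde u(0)$ is defined on $M$, and in $\Omega$
\[
|\Delta_g\hat u|\leq f:=C\e\big(r^{2-n}|x-a|^{-n}+r^{1-n}|x-a|^{1-n}\big).
\]
Since $u-\hat u$ vanishes on $\Sigma$ and at infinity, $|u-\hat u|\leq G(f\mathbf 1_\Omega)$. In $B(a,7D/8)\setminus K$ we have $f\leq C\sigma|x-a|^{-5/2}$, and the integral of $f$ over the rest of $\Omega$ is at most $C\sigma$. So \eqref{eq:green} gives $|u-\tilde u|\leq C\sigma|x-a|^{-1/2}$ in $B(a,3D/4)\setminus K$. Schauder estimates then give
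\begin{equation}\label{eq:compare}
|\partial(u-\tilde u)|\leq C\sigma|x-a|^{-3/2}\qquad\text{in }B(a,D/2)\setminus K,
\end{equation}
and they bound $u-\tilde u$ by $C\sigma$ in $\cC^{2,1/2}$ up to $\Sigma$.

As $|\nabla u|_g=n-2$ on $\Sigma$, it follows that $\|\cN(\psi,0)\|_{\cC^{1,1/2}}\leq C\sigma$. By Lemma \ref{lem:reduction}(a), $\|\psi\|_{\cC^{2,1/2}}\leq C\sigma$. Hence $K$ and $B(a,1)$ differ by a set of volume at most $C\sigma$. Also the harmonic function $\tilde u-|x-a|^{2-n}$ has boundary values of size $O(\sigma)$ in $\cC^{2,1/2}(\Sigma)$, so its gradient is at most $C\sigma|x-a|^{1-n}$. Together with \eqref{eq:compare}, this gives
\[
|\mathbb T-T_a|\leq C\sigma|x-a|^{-n-1/2}\qquad\text{in }B(a,D/2)\setminus(K\cup B(a,1)).
\]
On $K\cap B(a,1)$ we have $|\mathbb T-T_a|\leq C\sigma$, and on the remaining set both tensors are bounded. This proves \eqref{eq:near}.
\end{proof}

Next we solve the problem near the centered ball. For $|a|\leq\frac14$ and small $\lambda$, the tensor $k_a$ is the restriction of $h(a+\cdot)$. By \eqref{eq:decay} it is a $\cC^1$ function of $(\lambda,a)$ with values in $\cM$, and
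\[
\|k_a\|+\|\partial_ak_a\|+\|\lambda\partial_\lambda k_a\|\leq C\e .
\]

\begin{prop}\label{prop:local}
Suppose $m\neq0$. For small $\lambda$ the equation $b(k_a)=0$ has exactly one solution $a(\lambda)$ with $|a|\leq\frac14$. This solution and $\psi_\lambda=\psi(k_{a(\lambda)})$ depend on $\lambda$ in a $\cC^1$ manner, and
\begin{equation}\label{eq:leaf}
|a(\lambda)|+|\lambda a'(\lambda)|+\|\psi_\lambda\|_{\cC^{2,1/2}}+\|\lambda\partial_\lambda\psi_\lambda\|_{\cC^{2,1/2}}\to0\qquad\text{as }\lambda\to0.
\end{equation}
\end{prop}

\begin{proof}
Since $b$ is $\cC^1$, the difference $b(k_a)-b'(0)k_a$ is $o(\e)$, and so are its derivatives under $\partial_a$ and $\lambda\partial_\lambda$. By Lemmas \ref{lem:reduction}(c) and \ref{lem:force},
\[
\e^{-1}b(k_a)\to\frac{n(n-2)}2\,m\,a\quad\text{in }\cC^1,\qquad \lambda\partial_\lambda\big(\e^{-1}b(k_a)\big)\to0 ,
\]
on $\{|a|\leq\frac14\}$. The limit is an invertible linear map. So there is exactly one zero $a(\lambda)$, and it tends to $0$. The implicit function theorem gives $\lambda a'(\lambda)\to0$. The bounds on $\psi_\lambda$ follow because $k\mapsto\psi(k)$ is $\cC^1$.
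\end{proof}

\section{Foliation by boundaries of critical capacitors}\label{sec:foliation}

We return to the original metric and coordinates. For large $\rho=1/\lambda$ let $K_\rho$ be the compact set bounded by the image of
\[
\Phi(\rho,\theta)=\rho\big(a(\lambda)+(1+\psi_\lambda(\theta))\theta\big),\qquad\theta\in\Ss .
\]
By Lemma \ref{lem:reduction}(b) and Proposition \ref{prop:local}, its equilibrium potential solves \eqref{eq:problem} with $\Lambda=(n-2)/\rho$. Its boundary is smooth by \cite{KN}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:leaf}, $\rho^{-1}\partial K_\rho\to\Ss$ in $\cC^2$, and $\partial_\rho\Phi=\theta+o(1)$ uniformly. So for large $\rho$ the surfaces $\partial K_\rho$ move outward with positive normal speed, and they leave every compact set. They therefore foliate a neighborhood of infinity. This proves (iii) and the existence in (i).

Suppose uniqueness in (i) fails. Then there is a sequence of critical capacitors $K$ with $\lambda\to0$ and $K\neq K_{1/\lambda}$. Rescale as in Section \ref{sec:reform}. By Propositions \ref{prop:balls}, \ref{prop:one} and \ref{prop:center}, $K$ is close to a single ball whose center $a$ tends to $0$. By \eqref{eq:graph} its boundary is the graph over $\partial B(a,1)$ of a function $\psi\in\cX$ which tends to $0$, and $\cN(\psi,k_a)=0$. The uniqueness in Lemma \ref{lem:reduction}(b) gives $\psi=\psi(k_a)$ and $b(k_a)=0$. Then $a=a(\lambda)$ by Proposition \ref{prop:local}. Hence $K=K_{1/\lambda}$, a contradiction.

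Finally, by Proposition \ref{prop:volume} a connected critical capacitor of sufficiently large volume has field less than $\Lambda_0$. So (ii) follows from (i).
\end{proof}

\end{document}
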